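\documentclass[aps,prl,reprint,nofootinbib]{revtex4-2}

\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\mpl}{\ell_{\rm P}}
\newcommand{\oh}{\hat\omega}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{From the Link Ground State to a Capacitive Black Hole Membrane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In black-hole matrix quantum mechanics, the horizon current reaches the
exterior Maxwell field through a condensate of off-diagonal links, which
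has so far been treated one mode at a time. We carry out the complete
minimization of the link potential. On the unstable subspace we obtain
the minimum in closed form up to a relative error $Ne^{-N/2}$, and the
stable modes lower it by at most a fraction $1/N$. The condensate has no
static London stiffness. It couples the horizon and exterior gauge
fields through a capacitance, which we compute at finite $N$ and which
tends to half that of the horizon. The resulting membrane reflects
completely as $\omega R\to0$. With the Ohmic response previously
proposed for a neutral horizon, the bound on the local absorption cross
section drops from the horizon area to a third of it. For arbitrary
passive parton dynamics we prove a sum rule that excludes the classical
membrane.
\end{abstract}

\maketitle

\paragraph*{Introduction.---}

Seen from outside, a classical horizon is a sheet of conductivity
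$1/4\pi$, the value at which electromagnetic waves are absorbed without
reflection \cite{Damour,Thorne,Parikh}. Chu has proposed a microscopic
origin for this membrane \cite{Letter,Long} in the matrix quantum
mechanics of Ref.~\cite{Model}, whose bosonic Lagrangian is
\be\label{model}
 \Tr\Bigl[\frac{\dot X_a^2}{2a_0^2M_{\rm P}}
 +\frac{M_{\rm P}}{N^2}\bigl([X_a,X_b]^2+4X_a^2\bigr)\Bigr].
\ee
A horizon of radius $R=N\mpl$ is the fuzzy sphere $X_a=J_a$ of spin
$J=(N-1)/2$. Fermionic partons on the sphere carry a current that
couples to a horizon gauge field $b_A$. The exterior Maxwell field $a_A$
lives in a second matrix block. The two blocks communicate through
off-diagonal links, which are tachyonic near the sphere.

In Ref.~\cite{Letter} the most unstable link mode is condensed in each
cell of the sphere, and only its phase $\vartheta$ responds to the gauge
fields. This produces the London term
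\be\label{london}
 \frac{\cK}{2}\int\dd\Omega\,(b_A-a_A+\partial_A\vartheta)^2,
 \qquad \cK=\frac{N^3\mpl}{8\pi a_0},
\ee
which locks $b_A$ to $a_A$ at low frequency. The reflectivity of the
horizon then follows from the parton conductivity, and the local
absorption cross section is bounded by the area $A_H$. The minimization
over the whole unstable subspace is left there as an open problem.

In this letter we solve that problem and derive the membrane from the
solution. Once all link modes may relax, the term \eqref{london} cancels
exactly. What remains is a capacitor in series with the horizon. This
changes the low-frequency reflectivity at leading order and gives
absorption bounds stronger than unitarity. Linear instabilities of the
kind studied here are familiar from Yang--Mills theory \cite{NO} and
from branes near fuzzy spheres \cite{HK,BT}. Our concern is their
nonlinear endpoint and its response.

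We keep the framework of Refs.~\cite{Letter,Long}, which has three
ingredients. (i) The links are classical fields on the background of the
two diagonal blocks. (ii) The environment matrices commute, and their
joint eigenvalues fill $\mathbb R^3$. (iii) The gauge fields enter the
link operator through their tangential values at the position of the
link. Scalar fields are dropped, and the partons couple only to $b_A$.
Throughout, $N\geq45$.

\paragraph*{The link potential.---}

Consider the configuration
\be
 \bm X_a=\begin{pmatrix}J_a&W_a\\W_a^\dagger&Y_a\end{pmatrix}.
\ee
Stack the $W_a$ into a matrix $W$ with $3N$ rows. It has one column
$W(\xi)\in\mathbb C^3\otimes\mathbb C^N$ for each joint eigenstate of
the $Y_a$, with eigenvalue $\xi_a$. Sums over columns become integrals
for a continuous spectrum. Let $(S_c)_{ab}=-\ii\epsilon_{cab}$ and
$D_a=J_a-\xi_a$. In the proper time $\tau=2a_0M_{\rm P}\mpl t/N$ of the
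stretched horizon, the link action is
\begin{align}
 S_W&=\frac1{a_0N\mpl}\int\dd\tau\,
 \bigl(2\mpl^2\|\partial_\tau W\|^2-u\bigr),\label{SW}\\
 u&=\langle W,QW\rangle+\|\Gamma\|^2+\|\tilde\Gamma\|^2,\label{u}\\
 Q&=2D_aD_a-4\,S\cdot J-4 .\label{Q}
\end{align}
Here $\Gamma_c=\ii\epsilon_{cab}W_aW_b^\dagger$,
$\tilde\Gamma_c=W^\dagger S_cW$, and norms are Hilbert--Schmidt, summed
over $c$. The potential includes the background-gauge term
$2\|D_aW_a\|^2$. On the sector $S\cdot J=J$, the operator $Q$ is the
$k_-$ of Ref.~\cite{Letter}.

Write $\xi=rn$ with $|n|=1$. Let $|n\rangle$ be the spin-$J$ coherent
state, and let $e^+_n$ be the unit polarization with $n\cdot S=1$. Then
$\psi_n=e^+_n\otimes|n\rangle$ is a coherent state of spin $K=J+1$, and
\be\label{eig}
 Q\psi_n=\bigl[2(r-J)^2-2(J+2)\bigr]\psi_n .
\ee
All other eigenvalues of $Q$ are at least $J-4>0$ (Appendix A). The
unstable subspace therefore consists exactly of the links
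$W(\xi)=w(\xi)\psi_n$ with $(r-J)^2<J+2$. The gauge term vanishes on
this subspace.

\paragraph*{Complete minimization.---}

Let $\mu$ be the distribution of the weight $|w|^2$ over directions $n$,
with total mass $m=\|W\|^2$. On the unstable subspace,
\begin{gather}
 u=2\|(r-J)W\|^2-2(J+2)m+\iint\Phi\,\dd\mu\,\dd\mu',\nonumber\\
 \Phi=y^{N-1}(4y-1-y^2),\qquad y=\frac{1+n\cdot n'}2 .\label{reduced}
\end{gather}
The kernel $\Phi$ contains the interactions between different modes that
a single-mode treatment leaves out. Every minimizer lies on the shell
$r=J$. The best uniform condensate is $W_*(n)=\sqrt{m_*}\,\psi_n$, with
columns weighted by $\dd\Omega/4\pi$ and
\be\label{star}
 m_*=\frac{N(N+1)(N+2)(N+3)}{4(N^2+2N-1)},\quad
 u_*=-\frac{N+3}{2}\,m_* .
\ee
It is an exact stationary point of the full potential \eqref{u}. Our
first result, proved in Appendix B, is
\be\label{thm1}
 u_*\bigl(1+Ne^{-N/2}\bigr)\ \leq\ \min_{\rm unstable}u\ <\ u_* .
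\ee
Thus $u_*$ is the minimum on the unstable subspace to all orders in
$1/N$. The second inequality is strict because $\Phi$ has negative
Legendre coefficients near the matrix cutoff. An exact minimizer breaks
rotational symmetry, but its multipoles with $1\leq L\leq(N+1)/3$ are
exponentially small. The least number of environment states that can
carry one lies between $N^2/37$ and $(N+2)^2$, so it scales with the
horizon area.

The quartic term is as large as the level spacing of $Q$, so the stable
modes cannot be dismissed by perturbation theory. Split an arbitrary link
as $W=W_0+W_1$, where the columns of $W_0$ are along $\psi_n$ and those
of $W_1$ are orthogonal to it. Our second result, proved in Appendix C,
is
\be\label{thm2}
 u\geq u_*\Bigl(1+\frac1N\Bigr)+2\|(r-J)W_0\|^2+\frac J2\|W_1\|^2
\ee
for every $W$ and every commuting environment. It also bounds the
potential without the gauge term, on the slice $D_aW_a=0$. The global
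infimum over all links is therefore $u_*[1+O(1/N)]\simeq-N^3/8$.

Any configuration with $u\leq u_*$ has $\|W\|^2\geq m_*/2$, since
$Q\geq-(N+3)$. By \eqref{thm2}, only a fraction $O(1/N)$ of its weight is
in $W_1$, and the rest has $r-J=O(1)$ in mean square. The condensate is
thus confined to a layer much thinner than the tachyonic band, whose
width is $O(\sqrt N)$.

\paragraph*{A capacitive horizon--environment interface.---}

The gauge fields shift $D_a$ to $D_a+C_a$. Here $C_a$ is the tangent
vector with components $R(b_A-a_A)$ in the Killing frame of
Ref.~\cite{Long}. With $W$ frozen, the shift costs an energy $2m_*C^2$,
which is the origin of \eqref{london}. But the shift is also a
relabeling $\xi\to\xi-C$. The shifted labels still fill $\mathbb R^3$,
so the minimum of $u$ is independent of a static $C_a$.

The links can reach this minimum without occupying any new environment
state. Each link is a lowest-Landau-level packet centered on its label.
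It follows the label along the sphere, and the amplitudes adjust to keep
the density uniform. This relaxation cancels the London energy in both
polarizations. The mechanism is that of Kohn's theorem \cite{Kohn}, and
it also operates in Bose condensates in the lowest Landau level
\cite{MorozSon}.

A time-dependent $C_a$ does cost kinetic energy. In Appendices D and E we
integrate out all link fluctuations about $W_*$. For large $N$ and a
multipole $L\leq\sqrt N$ of proper frequency $\oh$, the quadratic
interface action is
\begin{gather}
 S_{\rm int}=\frac{R^2}{2}\int\dd\tau\,\dd\Omega\;
 \partial_\tau(b-a)\cdot\hat\cC(\oh)\,\partial_\tau(b-a),\nonumber\\
 \hat\cC(\oh)=\sum_j\frac{\hat\cC_j\,\oh_j^2}{\oh_j^2-\oh^2},
 \qquad \oh_j^2\geq\frac{c_0N}{\mpl^2}.\label{Sint}
\end{gather}
The $\hat\cC_j$ are positive semidefinite $2\times2$ matrices in
polarization space, and $c_0>0$ is independent of $N$ and $L$. The static
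capacitance is exactly
\begin{gather}
 \hat\cC(0)=\gamma\hat D\,
 {\rm diag}\Bigl(1,\ 1+\frac{L(L+1)}{N+1}\Bigr),\nonumber\\
 \gamma=\frac{(N+1)^2(N+2)(N+3)}{2(N-1)^2(N^2+2N-1)}
 \ \longrightarrow\ \frac12 .\label{cap}
\end{gather}
Here $\hat D=\mpl/2\pi a_0$ is the capacitance of the horizon gauge field
itself \cite{Letter}. The first entry belongs to divergence-free $C_a$.

The stiffness is therefore $\cK(\oh)=-R^2\oh^2\hat\cC(\oh)$, and it
vanishes at $\oh=0$. A London term of order $N^3$ appears only for
$\oh\gg\oh_j$, where the links cannot follow the field. Throughout the
window $\oh\mpl\ll\sqrt N$, $L\ll\sqrt N$, in which Ref.~\cite{Letter}
found locking, the interface is a capacitor with
$\hat\cC\simeq\hat D/2$.

\paragraph*{The membrane and its absorption.---}

Let $\omega$ be the asymptotic frequency, and define $\cC$ and $D$ by
$\omega\cC=\oh\hat\cC$ and $\omega D=\oh\hat D$. Then
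$D=N/4\pi a_0^2M_{\rm P}\sim R$. We replace \eqref{london} by
\eqref{Sint} in the effective action of Ref.~\cite{Letter}. Varying $a_A$
and $b_A$ gives the surface current
\be\label{transfer}
 j=\sigma_{\rm link}\bigl(E^{(a)}-E^{(b)}\bigr)=\sigma_hE^{(b)},
 \quad \sigma_{\rm link}=-\ii\omega\,\cC(\omega),
\ee
with $j_A=F_{An}/4\pi$. The horizon response $\sigma_h$ consists of the
parton conductivity $\sigma_{\rm p}$, the polarization term
$-\ii\omega D$,\footnote{This sign follows from the horizon kinetic term
with time dependence $e^{-\ii\omega t}$. Reference~\cite{Letter} writes
the opposite sign, which does not affect its $|\cR|$ for a neutral
horizon.} and an inductive term in the magnetic polarization. The horizon
current still sources the exterior field, but the two electric fields
differ. Eliminating $E^{(b)}$ gives $j=\sigma E^{(a)}$ with
\be\label{series}
 \sigma^{-1}=\sigma_h^{-1}+\sigma_{\rm link}^{-1},\qquad
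 \cR=\frac{1-4\pi\sigma}{1+4\pi\sigma},
\ee
where $\cR$ is the reflection amplitude at the stretched horizon.

Take $N$ large at fixed $L$ and $\omega R$, so that $\cC=D/2$. In an
eigenchannel of $\sigma_h$, write $4\pi\sigma_h=g-\ii d$ and
$x=2\pi\omega D$. The absorption probability $\cA=1-|\cR|^2$ is
\be\label{abs}
 \cA=\frac{4gx^2}{(x+d+gx)^2+(g-xd)^2}.
\ee
Reference~\cite{Letter} omits the inductive term, which is exact in the
electric polarization of a neutral horizon. Its transport law is then
$g=4\pi\sigma_{xx}$ and $d=2x\pm4\pi\sigma_H$. For any $\sigma_{xx}>0$ and
any Hall conductivity, \eqref{abs} gives $\cA=O(\omega^2R^2)$, so long
waves are reflected. For the classical values $\sigma_{xx}=1/4\pi$ and
$\sigma_H=0$,
\be
 \cA=\frac{4x^2}{1+12x^2+4x^4},
\ee
in place of the $1/(1+x^2)$ obtained with locked fields.

The denominator of \eqref{abs} is at least $4gx(x+d)$, so
$\cA\leq x/(x+d)$ for $d\geq0$. For a neutral Ohmic horizon $d=2x$. More
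generally $d\geq2x$ in any channel with ${\rm Im}\,\sigma_{\rm p}\leq0$
and no inductive term. In these channels the local cross section
$\sigma^{\rm loc}_{\rm abs}=A_H\cA$ obeys
\be\label{third}
 \sigma^{\rm loc}_{\rm abs}\leq\frac{\cC}{\cC+D}\,A_H=\frac{A_H}{3}.
\ee
Equality holds at $\sigma_{xx}=3/4\pi$ and $x^2=3/2$.

An inductive or Hall response can exceed \eqref{third} near a resonance.
It is still limited by a sum rule of Bode--Fano type \cite{Fano}. Let
$\sigma_{\rm p}(\omega)$ be any causal, passive, rotationally invariant
kernel, such as the exact Kubo conductivity of a passive rotationally
invariant parton state. Let $\bar\cA$ be the absorption probability
averaged over the two polarizations of a multipole. Then (Appendix F)
\be\label{sumrule}
 \int_0^\infty\frac{\dd\omega}{\omega^2}\,
 \ln\frac1{1-\bar\cA(\omega)}\ \leq\ 4\pi^2\tr\cC(0)\simeq4\pi^2D .
\ee
The right side is fixed by the link condensate alone. The left side
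diverges for the classical membrane, and for any membrane whose
absorption tends to a nonzero value as $\omega\to0$.

\paragraph*{Discussion.---}

We have minimized the link potential of the two-block model and computed
the interface that the condensate produces. The condensate is uniform to
exponential accuracy on the unstable subspace, and it transmits the
horizon current as a displacement current. By \eqref{sumrule}, no value
of the parton conductivity can make this horizon black at long
wavelengths. A derivation of the classical membrane needs a further
ingredient, such as a dissipative channel that couples directly to the
exterior field.

These conclusions are derived within (i)--(iii), which we have adopted
and not justified. The condensation energy
$2M_{\rm P}u_*/N^2\simeq-NM_{\rm P}/4$ is comparable to the black-hole
mass, so the backreaction on the diagonal blocks is not parametrically
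small. We have also left out quantum fluctuations of the links, the
off-diagonal Gauss constraint, and field-strength couplings beyond (iii).
These effects may change $\gamma$, and with it the constants in
\eqref{third} and \eqref{sumrule}. The cancellation of the London term
uses less: only that the exterior field relabels the environment states.
Solving for the condensate and the diagonal blocks together is the
natural next problem.

\onecolumngrid
\appendix

\section{A. Link potential and the unstable subspace}

Write $[\bm X_a,\bm X_b]=\ii\epsilon_{abc}\bm F_c$. The potential energy
in \eqref{model} is $(2M_{\rm P}/N^2)\Tr(\bm F_c^2-2\bm X_a^2)$, with
\be
 \bm F_c=\begin{pmatrix}J_c-\Gamma_c&G_c\\
 G_c^\dagger&\tilde\Gamma_c\end{pmatrix},\qquad
 G_c=-\ii\epsilon_{abc}D_aW_b .
\ee
Since $[D_a,D_b]=\ii\epsilon_{abc}J_c$, we have
$\|G\|^2=\langle W,(D_aD_a-S\cdot J)W\rangle-\|D_aW_a\|^2$. Also
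$\Tr J_c\Gamma_c=\langle W,S\cdot J\,W\rangle$. Adding $2\|D_aW_a\|^2$ to
the $W$-dependent part of $\Tr(\bm F_c^2-2\bm X_a^2)$ gives \eqref{u}.

The quartic term depends only on $\rho=WW^\dagger$. Define
$\Gamma_c[\rho]=\tr_3(S_c\rho)$ and $\Gamma_0[\rho]=\tr_3\rho$, where
$\tr_3$ is the trace over $\mathbb C^3$. The identity
$(S_c)_{ab}(S_c)_{de}=\delta_{ae}\delta_{bd}-\delta_{ad}\delta_{be}$ gives
$\|\tilde\Gamma\|^2=\|\Gamma\|^2+\|\Gamma_0\|^2-\|\rho\|^2$. The quartic
term is therefore
\be\label{quartic}
 u_4(\rho)=\cB(\rho,\rho)-\|\rho\|^2,\qquad
 \cB(\rho,\rho')=2\Tr\Gamma_c[\rho]\Gamma_c[\rho']
 +\Tr\Gamma_0[\rho]\Gamma_0[\rho'],
\ee
and $\cB$ is positive semidefinite on Hermitian matrices. For
$\rho=\psi_n\psi_n^\dagger$ we have $\Gamma_0=|n\rangle\langle n|$ and
$\Gamma_c=n_c\Gamma_0$. Using $|\langle n|n'\rangle|^2=y^{2J}$ and
$|\psi_n^\dagger\psi_{n'}|^2=y^{2K}$, we find the kernel
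$\Phi=(2n\cdot n'+1)y^{2J}-y^{2K}$ of \eqref{reduced}.

To find the spectrum of $Q$, take $n$ along the third axis and define the
nonnegative operators
\be
 \nu=J-J_3,\qquad \zeta=1-S_3,\qquad \Delta=J-S\cdot J .
\ee
The commuting operators $\nu$ and $\zeta$ have integer spectrum. Their
only common null vector is $\psi_n$, which $\Delta$ also annihilates. In
terms of them,
\be\label{Qsplit}
 Q=\Lambda_4-2(J+2),\qquad \Lambda_c:=2(r-J)^2+4r\nu+c\Delta .
\ee
This gives \eqref{eig}. We claim that for $J\geq22$, $r\geq0$ and
$0\leq c\leq4$,
\be\label{lemma}
 \Lambda_c\geq3J\,\bm 1_{\nu\geq1}+\tfrac34cJ\zeta .
\ee
Indeed, $\Delta=J\zeta+S_3\nu-\frac12(S_+J_-+S_-J_+)$, with
$S_-S_+\leq2\zeta$ and $J_-J_+\leq2J\nu$. By Cauchy--Schwarz, the
expectation value of the last term is at most
$2\sqrt{J\langle\zeta\rangle\langle\nu\rangle}
\leq J\langle\zeta\rangle/4+4\langle\nu\rangle$ in modulus. Hence
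$\Delta\geq\frac34J\zeta-5\nu$, and it remains to bound
$2(r-J)^2+4r\nu-20\nu$ for $\nu\geq1$.

For $1\leq\nu\leq J$, its minimum over $r$ is $\nu(4J-2\nu-20)$. This is
concave in $\nu$, with endpoint values $4J-22$ and $J(2J-20)$. For
$J<\nu\leq2J$, the minimum is at $r=0$ and is at least $2J^2-40J$. All
three numbers are at least $3J$ when $J\geq22$, which proves
\eqref{lemma}. Taking $c=4$ shows that $Q\geq3J-2(J+2)=J-4$ on the
complement of $\psi_n$. Finally, $D_aW_a\propto J_+|J,J\rangle=0$ for a
column along $\psi_n$.

\section{B. Minimization on the unstable subspace}

Put $\mu=m\hat\mu$ and $I=\iint\Phi\,\dd\hat\mu\,\dd\hat\mu'$. We show
below that $I>0$. Minimizing \eqref{reduced} over radii and over $m$ gives
$r=J$, $m=(J+2)/I$ and $u=-(J+2)^2/I$. It remains to minimize $I$ over
probability measures on the sphere, and a minimizer exists by
compactness. Such problems, and the role of negative Legendre
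coefficients in them, are studied in general in Ref.~\cite{Bilyk}.

Let $p=N+1$. The Legendre expansion of $y^p$ is
\be
 y^p=\sum_{L=0}^p(2L+1)c_LP_L(n\cdot n'),\qquad
 c_L=\frac{(p!)^2}{(p-L)!\,(p+L+1)!}.
\ee
The coefficients of $y^{p-1}$ and $y^{p-2}$ are $c_Lq_L$ and
$c_Lq_Lq'_L$, where
\be
 q_L=\frac{p(p+1)-L(L+1)}{p^2},\qquad
 q'_L=\frac{p(p-1)-L(L+1)}{(p-1)^2}.
\ee
Therefore
\be\label{Isum}
 I=\sum_{L=0}^p(2L+1)c_L\phi_L\eta_L,\qquad
 \phi_L=q_L(4-q'_L)-1,\qquad
 \eta_L=\iint P_L\,\dd\hat\mu\,\dd\hat\mu'\in[0,1].
\ee
For the uniform measure only $L=0$ contributes, and
\be
 I_*=\frac4p-\frac1{p-1}-\frac1{p+1}
 =\frac{2(N^2+2N-1)}{N(N+1)(N+2)}>\frac{1.9}{N}.
\ee
This gives \eqref{star}.

Since $q_L\geq1-L^2/p^2$ and $q'_L\leq46/45$, we have
$\phi_L\geq2.97(1-L^2/p^2)-1$. Thus $\phi_L\geq1$ for $L\leq p/3$,
$\phi_L>0$ for $L\leq3p/4$, and $\phi_L\geq-1$ always. The tail of the
series telescopes:
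\be\label{tail}
 T_L:=\sum_{L'\geq L}(2L'+1)c_{L'}=(p+L+1)c_L
 =\prod_{j=1}^L\frac{p+1-j}{p+j},\qquad
 e^{-L^2/(p+1-L)}\leq T_L\leq e^{-2L^2/(2p+1)}.
\ee
The bounds follow from $2(a-b)/(a+b)\leq\ln(a/b)\leq(a-b)/b$ for
$a\geq b>0$. For $L>3p/4$ they give $T_L\leq e^{-p/2}$. Hence
$I\geq I_*-e^{-p/2}$, which is the lower bound in \eqref{thm1}. On the
other hand $\phi_p=-1$, so the density $1+P_p(\cos\theta)$ has $I<I_*$.
This is the strict upper bound.

A minimizer has $I<I_*$. In \eqref{Isum}, its terms with $1\leq L\leq p/3$
therefore sum to at most $e^{-p/2}$. In that range
$c_L\geq e^{-p/6}/2p$ by \eqref{tail}, so
\be\label{design}
 \sum_{1\leq L\leq p/3}(2L+1)\eta_L\leq2p\,e^{-p/3}.
\ee

To count states we use the argument of Delsarte, Goethals and Seidel for
spherical designs \cite{DGS}. Suppose a minimizer is supported on $M$
points. Put $k=\lfloor p/6\rfloor$ and
$\Theta=[\sum_{L\leq k}(2L+1)P_L]^2$. Since $\Theta\geq0$, its expansion
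$\sum_{L\leq2k}(2L+1)\Theta_LP_L$ has $|\Theta_L|\leq\Theta_0=(k+1)^2$.
Keeping only coincident points for the lower bound, and using
\eqref{design} for the upper bound, we get
\be
 \frac{(k+1)^4}{M}\leq\iint\Theta\,\dd\hat\mu\,\dd\hat\mu'
 \leq(k+1)^2\bigl(1+2p\,e^{-p/3}\bigr).
\ee
Hence $M\geq p^2/37$. Conversely, $I$ depends only on the $(p+1)^2$
moments of degree at most $p$, one of which is the total mass. By
Carath\'eodory's theorem, some minimizer has at most $(N+2)^2$ points.

\section{C. Including the stable modes}

We bound each quartic term below by a quadratic one. For any real
$\alpha$, the inequality $\|\Gamma-\alpha J\|^2\geq0$ reads
\be\label{C1}
 \|\Gamma\|^2\geq2\alpha\langle W,(J-\Delta)W\rangle-\alpha^2NJK .
\ee

For $\tilde\Gamma$, let $W'$ have columns $(n\cdot S)W(\xi)$, with $n$
chosen arbitrarily if $\xi=0$. The entries of $W^\dagger W'$ are
$\tilde\Gamma_c(\xi,\xi')n'_c$, so $\|\tilde\Gamma\|\geq\|W^\dagger W'\|$.
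Let $\sP$ project $\mathbb C^3\otimes\mathbb C^N$ onto spin $K$, and put
$\bar\sP=1-\sP$. Let $\Pi$ project the environment onto the range of
$(\sP W)^\dagger$. Its rank is at most $N+2$. For $\beta\geq0$, the
inequality $\|W^\dagger W'-\beta\Pi\|^2\geq0$ gives
\be
 \|\tilde\Gamma\|^2\geq2\beta\,{\rm Re}\langle W\Pi,W'\rangle-\beta^2(N+2).
\ee
Now $W\Pi=W-\bar\sP W_1(1-\Pi)$ and
$\bar\sP W'=\bar\sP(1-\zeta)W_1$, because $\psi_n$ has spin $K$ and
$\zeta\psi_n=0$. Therefore
\be\label{C2}
 {\rm Re}\langle W\Pi,W'\rangle
 \geq\|W\|^2-\langle W_1,\zeta W_1\rangle-\|W_1\|\,\|(1-\zeta)W_1\|
 \geq\|W\|^2-\langle W_1,(1+\tfrac12\zeta^2)W_1\rangle .
\ee

Choose
\be
 \alpha=\frac{(J+2)(N+2)}{N^2+N-1},\qquad
 \beta=\frac{(J+2)NK}{N^2+N-1}.
\ee
Then $\alpha J+\beta=J+2$, so the terms proportional to $\|W\|^2$ cancel
when \eqref{Qsplit} and \eqref{C1}--\eqref{C2} are added. Since $\psi_n$ is
an eigenvector of $\Lambda_c$, there are no cross terms between $W_0$ and
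$W_1$, and
\be
 u\geq u_*\,\frac{N^2+2N-1}{N^2+N-1}+2\|(r-J)W_0\|^2
 +\bigl\langle W_1,\bigl[\Lambda_{4-2\alpha}-\beta(2+\zeta^2)\bigr]W_1\bigr\rangle .
\ee
For $N\geq45$ we have $\alpha\leq0.55$ and $\beta\leq0.55J$. Apply
\eqref{lemma} on the complement of $\psi_n$, where $\zeta=0$ implies
$\nu\geq1$. For $\zeta=0,1,2$ its right side is at least $3J$, $2.17J$ and
$4.35J$. The subtracted term is at most $1.1J$, $1.65J$ and $3.3J$. The
last bracket is therefore at least $J/2$. The fraction multiplying $u_*$
is at most $1+1/N$, and \eqref{thm2} follows.

\section{D. Linear response of the condensate}

Write $\int_n=\int\dd\Omega/4\pi$. The uniform condensate has
\be
 \rho_*=\kappa\sP,\qquad \kappa=\frac{m_*}{N+2}=\frac J2+O(1),\qquad
 \Gamma_c[\rho_*]=\alpha_*J_c,\qquad
 \alpha_*=\frac{m_*}{NK}=\frac12+O(1/N).
\ee
By \eqref{quartic}, the static equation for each column is
$(Q+\Sigma)W(\xi)=0$, where $\Sigma=4S_c\Gamma_c+2\Gamma_0-2\rho$. At
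$\rho=\rho_*$, Eq.~\eqref{star} gives
$2\alpha_*J+m_*/N-\kappa=J+2$, and hence
\be\label{HF}
 Q+\Sigma_*=\Lambda_{4-4\alpha_*}+2\kappa\bar\sP .
\ee
This operator annihilates $\psi_n$ at $r=J$, so $W_*$ is stationary in the
full link space. The dynamical equation for each column is homogeneous in
that column, so empty columns stay empty. It suffices to consider
$W=W_*+\chi$ on the shell. At $C=0$, the second-order energy is
\be\label{H}
 H[\chi]=\langle\chi,(Q+\Sigma_*)\chi\rangle+u_4(\delta\rho),\qquad
 \delta\rho=\chi W_*^\dagger+W_*\chi^\dagger .
\ee
Local phase rotations $\chi=\ii\vartheta(n)W_*$ are null directions of $H$.

Now turn on a small smooth tangential $C(n)$. The column $n$ acquires the
label $Jn-C(n)$, with length $J+O(C^2)$ and direction $n'(n)$. Let
$\mathcal J$ be the Jacobian of the map $n\mapsto n'$, and define
\be
 W_C(n)=\sqrt{m_*\mathcal J(n)}\;\psi_{n'(n)} .
\ee
A change of variables gives $W_CW_C^\dagger=\rho_*$ exactly. By
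\eqref{reduced} and \eqref{HF}, $W_C$ has energy $u_*+O(C^4)$ and solves
the static equation up to $O(C^4)$. It also satisfies $D_aW_a=0$ with the
shifted $D_a$, so these statements do not depend on the gauge term.

Let $\chi_C$ be the part of $W_C-W_*$ linear in $C$. The energy at second
order in $(\chi,C)$ vanishes at $\chi=\chi_C$, together with its gradient
in $\chi$. It therefore equals $H[\chi-\chi_C]$. Fix the phase of
$\psi_{n'}$ by parallel transport, and put $v=-C/J$. Then
\be\label{chiC}
 \chi_C=\sqrt{m_*}\,\bigl(\delta_v\psi_n+\tfrac12(\nabla\cdot v)\psi_n\bigr),
 \qquad
 \|\chi_C\|^2=\frac{m_*}{2J^2}\int_n\Bigl[K|C|^2+\tfrac12(\nabla\cdot C)^2\Bigr].
\ee
We used $\delta_v\psi_n\perp\psi_n$ and $\|\delta_v\psi_n\|^2=K|v|^2/2$
for a spin-$K$ coherent state. In the real inner product
${\rm Re}\langle\cdot,\cdot\rangle$, $\chi_C$ is orthogonal to the phase
modes, which therefore decouple.

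Rotational symmetry splits the remaining fluctuations into
finite-dimensional sectors of angular momentum $L$. In one sector, choose
orthonormal coordinates $z_j$ with $H=2\mpl^2\sum_j\oh_j^2z_j^2$, and let
$s_j$ be the coordinates of $\chi_C$. The Lagrangian in \eqref{SW} is
$(2\mpl/a_0N)\sum_j[\dot z_j^2-\oh_j^2(z_j-s_j)^2]$. Eliminating $z_j$ at
frequency $\oh$ leaves
\be
 \frac{2\mpl}{a_0N}\sum_j\frac{\oh^2\oh_j^2}{\oh_j^2-\oh^2}\,|s_j|^2 .
\ee
The $s_j$ are linear in $b-a$, so this is \eqref{Sint}. At $\oh\to0$ the
sum is $\oh^2\|\chi_C\|^2$. Equation \eqref{chiC} then gives \eqref{cap},
with $\gamma=m_*K/NJ^2$.

As a check, $\delta\rho=0$ for $\chi_C$, and $\nu$ has expectation value
$J/K$ in the direction $\delta_v\psi_n$. Equations \eqref{HF} and
\eqref{H} then give $H[\chi_C]=2m_*\int_n|C|^2$, which is the cost of $C$
with frozen links. The corresponding stiffness is
$\cK(\infty)=m_*R^2/\pi a_0N\mpl\simeq N^3\mpl/4\pi a_0$. Half of it comes
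from the gauge term, and the other half agrees with \eqref{london}.

\section{E. Gap of the link fluctuations}

We prove the bound on $\oh_j$ in \eqref{Sint}. Fix $L\leq\sqrt N$. In this
range $\phi_L\geq1$, and \eqref{tail} gives $(N+2)c_L\geq1/4$. Modulo phase
modes, write $\chi=fW_*+\chi_\perp$, with $f(n)$ real and
$\chi_\perp(n)\perp\psi_n$. Equations \eqref{lemma} and \eqref{HF} give
\be\label{E1}
 \langle\chi,(Q+\Sigma_*)\chi\rangle\geq3(1-\alpha_*)J\,\|\chi_\perp\|^2 .
\ee

Since $\bar\sP W_*=0$, we can write
$\delta\rho=\delta_\parallel+\delta_\times+\delta_\times^\dagger$, with
$\delta_\parallel=\sP\,\delta\rho\,\sP$ and
$\delta_\times=\bar\sP\chi_\perp W_*^\dagger$. The operator norm of $W_*$
is $\sqrt\kappa$, so $\|\delta_\times\|^2\leq\kappa\|\chi_\perp\|^2$. The
block $\delta_\parallel$ is a Hermitian multipole of rank $L$ on spin $K$.
It can be written as $\int_nh\,\psi_n\psi_n^\dagger$ with $h$ a real
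harmonic of degree $L$. Appendix B then gives
$\|\delta_\parallel\|^2=c_L\int_nh^2$ and
$u_4(\delta_\parallel)=\phi_L\|\delta_\parallel\|^2$. By the positivity of
$\cB$,
\be\label{E2}
 u_4(\delta\rho)\geq\|\delta_\parallel\|^2
 +2\cB(\delta_\parallel,\delta_\times+\delta_\times^\dagger)
 -2\|\delta_\times\|^2 .
\ee

To estimate the cross term, let $e^s_n$ be the polarization with
$n\cdot S=s$, and put $v_s=e^s_n\otimes|n\rangle$. Then
\be
 \cB(\delta_\parallel,\delta_\times+\delta_\times^\dagger)
 =2\,{\rm Re}\sum_{s=0,\pm1}(2s+1)\int_nh\;v_s^\dagger\delta_\times v_s .
\ee
The term $s=1$ vanishes because $\bar\sP\psi_n=0$. For $s=0$ and $s=-1$,
the Clebsch--Gordan weights $\|\sP v_s\|^2$ are $1/K$ and $1/NK$. Schur's
lemma gives
$\int_n\|\delta_\times v_s\|^2=\|\sP v_s\|^2\|\delta_\times\|^2/(N+2)$. By
Cauchy--Schwarz,
\be
 \bigl|\cB(\delta_\parallel,\delta_\times+\delta_\times^\dagger)\bigr|
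 \leq\frac{4\|\delta_\parallel\|\,\|\delta_\times\|}{\sqrt{K(N+2)c_L}}
 \leq\frac{8}{\sqrt K}\,\|\delta_\parallel\|\,\|\delta_\times\| .
\ee
Combining this with \eqref{E1} and \eqref{E2}, we obtain
\be\label{E3}
 H\geq\Bigl[3(1-\alpha_*)J-2\kappa-\frac{128\kappa}{K}\Bigr]\|\chi_\perp\|^2
 +\frac12\|\delta_\parallel\|^2
 =\Bigl[\frac J2-O(1)\Bigr]\|\chi_\perp\|^2+\frac12\|\delta_\parallel\|^2 .
\ee

It remains to control $f$. Its contribution to $\delta_\parallel$ has
squared norm $4\kappa(N+2)c_L\|fW_*\|^2\geq\kappa\|fW_*\|^2$. The
contribution of $\chi_\perp$ has norm at most $2\sqrt\kappa\,\|\chi_\perp\|$.
Hence $\|fW_*\|^2\leq2\|\delta_\parallel\|^2/\kappa+8\|\chi_\perp\|^2$.
Together with \eqref{E3}, this gives $H\geq2c_0N\|\chi\|^2$ for all
sufficiently large $N$, uniformly in $L\leq\sqrt N$.

\section{F. Reflection and the sum rule}

Define the impedance
$Z=(4\pi\sigma_h)^{-1}+(4\pi\sigma_{\rm link})^{-1}$, so that
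$\cR=1-2(1+Z)^{-1}$. In a scalar channel with $\cC=D/2$ we have
$Z=(g-\ii d)^{-1}+\ii/x$, and
\be
 \cR=\frac{x+d-gx+\ii(g+xd)}{x+d+gx+\ii(g-xd)} .
\ee
This gives \eqref{abs}.

For the sum rule, fix a real spherical harmonic with $1\leq L\leq\sqrt N$.
All response functions are then $2\times2$ matrices acting on its two
polarizations. Causality and passivity mean that $\sigma_{\rm p}$ is
analytic for ${\rm Im}\,\omega>0$, with nonnegative Hermitian part there.
Because the fields are real,
$\sigma_{\rm p}(-\bar\omega)=\overline{\sigma_{\rm p}(\omega)}$. The
polarization and inductive terms have the same properties, and so does
$\sigma_{\rm link}$ by \eqref{Sint}. The Hermitian parts of $\sigma_h$ and
$\sigma_{\rm link}$ are strictly positive, because $D>0$ and $\cC(0)>0$.
It follows that $\cR$ is an analytic contraction in the upper half-plane.
The function $F=\det\cR$ satisfies $|F|\leq1$, and $|F|$ is even on the
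real axis.

At $\omega=\ii\varepsilon$, Eq.~\eqref{Sint} gives
$0<\sigma_{\rm link}\leq\varepsilon\,\cC(0)$. The Hermitian part of $1+Z$
is therefore at least $[4\pi\varepsilon\,\cC(0)]^{-1}$. If a matrix $X$ has
Hermitian part $X_h>0$, then the Hermitian part of $X^{-1}$ is at most
$X_h^{-1}$, and in operator norm $\|X^{-1}\|\leq\|X_h^{-1}\|$. Consequently
\be
 -\ln|F(\ii\varepsilon)|=2\,{\rm Re}\tr(1+Z)^{-1}+O(\varepsilon^2)
 \leq8\pi\varepsilon\tr\cC(0)+O(\varepsilon^2).
\ee
A bounded analytic function on the upper half-plane obeys the Poisson
inequality \cite{Garnett}
\be
 \ln|F(\ii\varepsilon)|\leq\frac{\varepsilon}{\pi}
 \int_{-\infty}^\infty\frac{\ln|F(\omega)|}{\omega^2+\varepsilon^2}\,\dd\omega .
\ee
Dividing by $\varepsilon$ and using monotone convergence as
$\varepsilon\to0$, we find
\be
 \int_0^\infty\frac{\dd\omega}{\omega^2}\ln\frac1{|F(\omega)|}
 \leq4\pi^2\tr\cC(0).
\ee
Let $\cA_1$ and $\cA_2$ be the eigenvalues of $1-\cR^\dagger\cR$, with mean
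$\bar\cA$. Then $|F|=\sqrt{(1-\cA_1)(1-\cA_2)}\leq1-\bar\cA$, which proves
\eqref{sumrule}.

\end{document}
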